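# Monodromy groups of polynomials of composition length two, without a computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behajaina, König and Neftin proved that the monodromy group of a composition of two indecomposable polynomials has a large kernel, apart from monomials, Chebyshev polynomials, Ritt moves and twenty sporadic groups. Their proof depends on several machine searches. We give a short proof by hand, which also derives the twenty groups. The main tool is a local criterion for the vanishing of a cohomology class, which follows directly from the Riemann–Hurwitz formula.

## 1. Introduction

Let $k$ be a field of characteristic $0$, and let $\mathrm{Mon}_k(f)$ be the Galois group of $f(X)-t$ over $k(t)$. Write $\sim$ for linear equivalence over $\bar k$, and define $T_n$ by $T_n(X+X^{-1})=X^n+X^{-n}$. We abbreviate $\mathrm{PSL}_d(q)$ to $L_d(q)$.

Let $f=g\circ h$ with $g,h\in k[X]$ indecomposable. Put $n=\deg g$ and $S=\mathrm{soc}\,\mathrm{Mon}_k(h)$. The kernel of $\mathrm{Mon}_k(f)\to\mathrm{Mon}_k(g)$ is *large* if it contains $S^n$, or if $S\cong C_p$ and it contains a subgroup $C_p^{n-1}$ of $S^n$.

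The composition has a *Ritt move* if $\deg g$ and $\deg h$ are coprime and, up to linear changes over $\bar k$, it is one side of an identity
$$T_a\circ T_b=T_b\circ T_a\qquad\text{or}\qquad X^a\circ X^eu(X^a)=X^eu(X)^a\circ X^a .$$

**Theorem** ([BKN, Theorem 1.2]). *Put $G=\mathrm{Mon}_{\bar k}(f)$ and $V=\mathrm{Mon}_{\bar k}(g)$. The kernel is large unless one of the following holds.*

1. *$f\sim X^{p^2}$ or $f\sim T_{p^2}$ for a prime $p$.*
2. *$g\circ h$ has a Ritt move.*
3. *$h$, $V$ and $G$ are as in Table 1. Then $\mathrm{Mon}_k(f)=G$, except that for $G=C_3\times A_5$ it may be $\Gamma\mathrm L_2(4)$, and for the two ternary groups $K\rtimes V$ of type C it may be $K\rtimes(\{\pm1\}\times V)$.*

*If $g$ and $h$ have solvable monodromy and the kernel is not large, then $f$ is equivalent to a monomial or a Chebyshev polynomial, or $G=C_3\times S_4$ with a Ritt move, or $G=\mathrm{GL}_2(3)$ without one.*

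**Table 1.** The last factor of each group is $V$. A dot denotes a nonsplit extension.

| Type | $h\sim$ | $G$ |
|---|---|---|
| A | $X^2$ | $\mathrm{GL}_2(3)=2\cdot S_4,\ \ 2\cdot\mathrm{PGL}_2(5),\ \ 2\cdot\mathrm{PGL}_2(7),\ \ 2\cdot\mathrm{P\Gamma L}_2(9)$ |
| A | $X^3$ | $C_3\times A_5,\ \ C_3\times\mathrm{PGL}_2(7)$ |
| B | $X^2$ | $C_2\times L_3(2),\ \ C_2\times M_{11},\ \ C_2\times L_3(3)$ |
| C | $X^2$ | $2^4\rtimes L_3(2),\ \ 2^5\rtimes L_4(2),\ \ 2^{11}\rtimes L_4(2),\ \ 2^{10}\rtimes\mathrm{P\Gamma L}_3(4),\ \ 2^{12}\rtimes M_{23},\ \ 2^{16}\rtimes L_5(2),\ \ 2^{26}\rtimes L_5(2)$ |
| C | $X^3$ | $3^6\rtimes L_2(11),\ \ 3^7\rtimes L_3(3)$ |
| D | $X^2$ | $2^4\cdot L_3(2)$ |
| E | $T_3$ | $(3^{10}\rtimes2)\rtimes L_3(3)$ |

These are the twenty rows of [BKN, Table 1]. In place of database numbers we describe the permutation actions, with $p=\deg h$.

* **A.** Here $\mathrm{PGL}_2(q)\le V\le\mathrm{P\Gamma L}_2(q)$, where $S_4=\mathrm{PGL}_2(3)$ and $A_5=\mathrm{PGL}_2(4)$. The group is induced by the preimage of $V$ in $\Gamma\mathrm L_2(q)$ on $(\mathbb F_q^2\setminus0)/(\mathbb F_q^\times)^p$.
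* **B.** The group is $C_2\times V^*$. Here $V^*$ is $V$ acting on the cosets of the index 2 subgroup of a point stabiliser, and $C_2$ swaps the two points of each block.
* **C.** The group is $K\rtimes V\le\mathbb F_p^n\rtimes V$, where $K$ is the invariant code of the stated dimension.
* **D.** This is the unique nonsplit extension of $L_3(2)$ by the Hamming code inside $C_2\wr L_3(2)$, up to conjugacy.
* **E.** The group is $K\rtimes\mathrm{GL}_3(3)$, where $K$ consists of the odd functions of degree at most 3 on $\mathbb F_3^3$.

**Previous work.** To my knowledge the only existing proof is that of [BKN]. Its solvable case is an ingredient in the solution of the Davenport–Lewis–Schinzel problem [BKN2]. That proof combines seven theorems, according to the types of both $g$ and $h$. It uses commutator estimates, braid action, coalescing of branch points, and Magma searches through genus zero tuples and the transitive groups database. The case of nonsolvable $h$ is due to König, Neftin and Rosenberg [KNR]. The groups of type A already appear in [Mü2].

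**What is new.** The contribution is the proof, which has one case for each of the four types of $h$ and uses no machine computation. Lemmas 1 and 2 show that, for $h\sim X^p$, the group $G$ is governed by a cohomology class that can be tested on each branch cycle separately. They replace the searches, and they also handle $h\sim T_p$. For quartic $h$, a single inequality treats every $g$.

As in [BKN], we use Müller's classification, Mortimer's theorem, the inertia group at infinity and the cubic resolvent. Section 3.1 follows the approach of [KNR]. No result of either paper is assumed. We do not reprove the further refinements in [BKN, §2], or the converse statement that every group in the table occurs.

## 2. Notation and quoted results

Indecomposability is preserved on passing to $\bar k$ [FM]. For the groups in (Q2) below, the socle is a minimal normal subgroup containing its centraliser in the symmetric group. So the geometric and arithmetic groups of $h$ have the same socle. We may therefore assume $k=\mathbb C$ until Section 7.

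Put $m=\deg h$, $U=\mathrm{Mon}(h)$ and $\Gamma=\ker(G\to V)$. The group $G$ has $n$ blocks of size $m$, which $V$ permutes primitively. We write $V_1,V_{12},\dots$ for pointwise stabilisers.

Let $b_1,\dots,b_s$ be the finite branch points of $f$, with branch cycles $\gamma_1,\dots,\gamma_s$. These generate $G$, and their product $\sigma$ is an $mn$-cycle. Thus $\sigma^n\in\Gamma$ acts as an $m$-cycle on every block.

Let $\tau_j\in V$ be the image of $\gamma_j$. A cycle $C$ of $\tau_j$ corresponds to a point of $g^{-1}(b_j)$ of multiplicity $|C|$. On the blocks in $C$, the element $\gamma_j^{|C|}$ acts as the local monodromy of $h$ at that point. Define the index $\operatorname{ind}\tau$ as $n$ minus the number of cycles of $\tau$. Riemann–Hurwitz gives
$$\sum_j\operatorname{ind}\tau_j=n-1.\tag{1}$$
If $\ell$ is prime and $g\not\sim X^\ell$, then $g-b_j$ is not an $\ell$-th power. In that case **each $\tau_j$ has a cycle of length prime to $\ell$**.

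For a prime $p$, let $M=\mathbb F_p^n$, with basis $e_1,\dots,e_n$ and the standard inner product. Put $\mathbf 1=\sum e_i$ and $I=\langle\mathbf 1\rangle$. We identify subsets with their indicator vectors.

We quote four results.

**(Q1)** (Ritt [R].) If $G$ has a second nontrivial block system, then $g\circ h$ has a Ritt move.

**(Q2)** (Müller [Mü1].) Either $n$ is prime and $g\sim X^n$ or $T_n$, or $V$ is one of the following 2-transitive groups:

* $S_n$ with $n\ge4$, or $A_n$ with $n\ge5$ odd;
* $\mathrm{PGL}_2(5)$, $\mathrm{PGL}_2(7)$, $\mathrm{P\Gamma L}_2(8)$ or $\mathrm{P\Gamma L}_2(9)$, on the projective line;
* one of the eight groups in Table 2.

The same list applies to $h$.

**Table 2.**

| $V$ | $n$ | $V_1$ | orders of the finite branch cycles |
|---|---|---|---|
| $L_3(2)$ | 7 | $S_4$ | (2,3), (2,4), (2,2,2) |
| $L_2(11)$ | 11 | $A_5$ | (2,3) |
| $M_{11}$ | 11 | $M_{10}$ | (2,4) |
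| $L_3(3)$ | 13 | $3^2\rtimes\mathrm{GL}_2(3)$ | (2,3), (2,4), (2,6), (2,2,2) |
| $L_4(2)$ | 15 | $2^3\rtimes L_3(2)$ | (2,4), (2,6), (2,2,2) |
| $\mathrm{P\Gamma L}_3(4)$ | 21 | $2^4\rtimes\Gamma\mathrm L_2(4)$ | (2,4) |
| $M_{23}$ | 23 | $M_{22}$ | (2,4) |
| $L_5(2)$ | 31 | $2^4\rtimes L_4(2)$ | (2,4) |

**(Q3)** (Mortimer [Mo].) For these 2-transitive groups the only submodules of $M$ are $0$, $I$, $I^\perp$ and $M$, except in the following cases:

* $p=2$ and $V$ is $L_d(2)$, $\mathrm{P\Gamma L}_3(4)$ or $M_{23}$;
* $p=3$ and $V$ is $L_2(11)$ or $L_3(3)$.

**(Q4)** (Bardoe–Sin [BS].) Let $\mathrm{GL}_d(q)$ act on projective space, with $p\mid q$. Let $K_i\subseteq M$ be the span of the subspaces of vector dimension $i$.

* Every nonzero submodule of $I^\perp$ contains the complements of hyperplanes.
* If $q=p$, the submodules containing $I$ are $M=K_1\supset\dots\supset K_d=I$.
* The $\mathrm{GL}_3(3)$-module of odd functions $\mathbb F_3^3\to\mathbb F_3$ has exactly two nonzero proper submodules. They consist of the functions of degree at most 1 and at most 3, and have dimensions 3 and 10.

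We also use standard facts about the groups above [At] and about the Golay and projective codes [AK, MS]. Each is stated where it is needed.

## 3. The cases $U$ nonsolvable and $U=S_4$

### 3.1. Nonsolvable $U$

Here $S$ is simple and 2-transitive, and $U/S$ is solvable.

First, *an $m$-cycle $c\in U$ generates its own centraliser in $\mathrm{Aut}(S)$.* This is clear if $\mathrm{Aut}(S)$ is the normaliser of $S$ in $S_m$. Otherwise that normaliser has index 2, and $S$ is $A_6$ with $m=6$, or $L_2(11)$, or $L_d(q)$ with $d\ge3$. For $A_6$, the extra automorphisms change the cycle type of $c$. In the other cases they send $c$ to a conjugate of $c^{-1}$. But $c^{-1}$ is not conjugate to $c$ in the normaliser, because $-1$ is not a square modulo 11, nor a power of the characteristic modulo $m=7,13,15,21,31$.

The image of $\Gamma$ on each block is a nontrivial normal subgroup of $U$. So the last term $R$ of the derived series of $\Gamma$ is a subdirect product in $S^n$. Such a group is a product of diagonal subgroups over a partition of the coordinates. Since $V$ is primitive, either $R=S^n$ and the kernel is large, or $R\cong S$.

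Suppose $R\cong S$. By the fact above, $\sigma$ acts on $R$ as a power of $\sigma^n$. Hence the normal subgroup $Z=C_G(R)$ is transitive on the blocks. An element of $Z$ that preserves a block centralises $S$ there, so it fixes that block pointwise. The orbits of $Z$ therefore meet each block exactly once. They form a second block system, and (Q1) gives a Ritt move.

### 3.2. $U=S_4$

The image of $\Gamma$ on each block is normal in $S_4$ and contains a 4-cycle, so it equals $S_4$. Let $\rho_i:\Gamma\to S_4/S\cong S_3$ come from block $i$. The second derived group $\Gamma''\le S^n$ maps onto each factor $S$, and the $i$-th factor is a simple $\Gamma$-module with kernel $\ker\rho_i$. If these kernels are pairwise distinct, then $\Gamma''$ has $n$ nonisomorphic simple quotients of order 4. So $\Gamma''=S^n$, and the kernel is large.

Otherwise, by primitivity, all the $\ker\rho_i$ equal one group $\Delta$. As $S_3$ has trivial centre and no outer automorphisms, $G/\Delta$ is the direct product of $\Gamma/\Delta\cong S_3$ and its centraliser. So there is an $S_3$-extension $F/\mathbb C(t)$ such that, for $g(x)=t$, the field $F(x)$ is the splitting field of the cubic resolvent of $h(Y)-x$.

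For $\nu=2,3$, let $r_\nu$ and $s_\nu$ count the finite branch points of order $\nu$ in $F/\mathbb C(t)$ and in $F(x)/\mathbb C(x)$, respectively. The finite branch cycles of $h$ are three transpositions, or a transposition and a 3-cycle. So $(s_2,s_3)=(3,0)$ or $(1,1)$.

By Abhyankar's lemma, a point of multiplicity $e$ for $g$, lying over a branch point of order $\nu$, is branched in $F(x)$ exactly when $\nu\nmid e$. The inertia of $F(x)/\mathbb C(x)$ at infinity has order 2, so $n$ and $r_2$ are odd. Since the finite branch cycles of $F$ generate $S_3$, we have $r_2\ge3$ or $r_3\ge1$. Now (1) gives
$$n-1\ \ge\ \tfrac12(r_2n-s_2)+\tfrac23(r_3n-s_3)\ \ge\ \tfrac76n-\tfrac32 .$$
Hence $n=3$ and equality holds, which forces $r_3=1$ and $s_3=0$. So $g$ has a triple point.

Normalise $g=(X-c)^3$ and $h=Y^4+\alpha Y^2+\beta Y$, where $\beta\ne0$. A root $z$ of the cubic resolvent satisfies
$$4x=\beta^2/z-(z+\alpha)^2 .$$
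Let $\omega$ be a primitive cube root of unity. The automorphism $x-c\mapsto\omega(x-c)$ extends to $F(x)$ so as to fix $F$. It then commutes with $\mathrm{Gal}(F(x)/\mathbb C(x))$, and so preserves $\mathbb C(z)$. It fixes both poles of $x$, as they have different orders, so it has the form $z\mapsto\lambda z$. Comparing the coefficients of $z^{-1}$, $z$ and $1$ gives $\lambda=\omega^{-1}$, $\alpha=0$ and $c=0$. Therefore
$$f\sim(X^4+X)^3=X(X+1)^3\circ X^3 .$$
This is a Ritt move. The splitting field is the compositum of those of $X^3-t$ and $X(X+1)^3-t$, so $G=C_3\times S_4$.

## 4. A local criterion

Write the elements of $C_p\wr V=M\rtimes V$ as pairs $(w,v)$. The *cycle sums* of $(w,v)$ are the sums $\sum_{i\in C}w_i$ over the cycles $C$ of $v$. They all vanish exactly when $w\in(v-1)M$.

**Lemma 1.** *Two lifts of the tuple $(\tau_1,\dots,\tau_s)$ to $M\rtimes V$ with the same cycle sums are simultaneously conjugate under $M$.*

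*Proof.* Conjugation by $y\in M$ adds $(1-\tau_j)y$ to the $j$-th vector. The map
$$M\to\bigoplus_j(1-\tau_j)M,\qquad y\mapsto\big((1-\tau_j)y\big)_j$$
has kernel $I$. By (1) its target has dimension $n-1$, so it is onto. ∎

This is the equality case of a dimension count familiar from Scott's work [Sc].

Let $K\subseteq M$ be a submodule. Call $H\le M\rtimes V$ a *$K$-extension* if it maps onto $V$ and $H\cap M=K$. Up to conjugacy under $M$, such groups correspond to classes $[H]\in H^1(V,M/K)$. The zero class is that of $K\rtimes V$.

For $r\in K^\perp$ with stabiliser $V_r$, define a homomorphism
$$\chi_r:V_r\to\mathbb F_p,\qquad \chi_r(v)=\langle r,w\rangle\quad\text{for any }(w,v)\in H .$$
It depends only on $[H]$, and does so linearly. Conjugating inside $H$ gives
$$\chi_{zr}(zvz^{-1})=\chi_r(v)\qquad(z\in V).\tag{2}$$

**Lemma 2.** *The class $[H]$ is zero if and only if $\chi_r(\tau_j)=0$ for every $j$ and every $r\in K^\perp$ fixed by $\tau_j$.*

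*Proof.* These vectors $r$ form the annihilator of $K+(\tau_j-1)M$. So the condition says that each $\tau_j$ has a lift in $H$ with zero cycle sums. By Lemma 1, this holds exactly when an $M$-conjugate of $H$ contains $V$. ∎

Now take $K=I$, and let $\chi_{ij}$ be the restriction of $\chi_{e_i-e_j}$ to $V_{ij}$. If $p\nmid n$, then $M\cong I\oplus M/I$, and Shapiro's lemma gives
$$\dim H^1(V,M/I)=\dim\mathrm{Hom}(V_1,\mathbb F_p)-\dim\mathrm{Hom}(V,\mathbb F_p).\tag{3}$$

**Proposition 3.** *Suppose $g\not\sim X^n,T_n$, and let $H$ be an $I$-extension with $[H]\ne0$. Then $\chi_{12}\ne0$, and $H$ is one of the nine groups of types A and B.*

*Proof.* Suppose $\chi_{12}=0$. Then all $\chi_{ij}$ vanish, by (2). Fix $j$, and choose a cycle $C_0$ of $\tau_j$ of length prime to $p$. Since $I\subseteq H$, some lift $(w,\tau_j)\in H$ has sum zero on $C_0$. For any other cycle $C$, the $|C||C_0|$-th power of this lift has entries $0$ on $C_0$ and $|C_0|\sum_{i\in C}w_i$ on $C$. Its image in $V$ fixes both cycles pointwise, so these entries agree. Thus all cycle sums vanish, and $[H]=0$ by Lemma 1.

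So $[H]\mapsto\chi_{12}$ is injective. We now go through (Q2).

*Alternating groups with $n\ge7$.* Here $V_{12}$ is perfect, so there is no nonzero class.

*Symmetric groups and groups on a projective line.* The group $V_{123}$ is centralised by a subgroup inducing $S_3$ on $\{1,2,3\}$. By (2), the characters $\chi_{12},\chi_{23},\chi_{13}$ agree on $V_{123}$. Since $\chi_{12}+\chi_{23}=\chi_{13}$ there, they vanish on $V_{123}$. For $S_n$ with $n\ge5$, this forces $\chi_{12}=0$.

On a projective line, $V_{12}=\mathbb F_q^\times\rtimes V_{123}$, so $\chi_{12}$ is determined by a $V_{123}$-invariant character of $\mathbb F_q^\times$. Hence $H^1(V,M/I)$ has dimension at most 1, and it vanishes unless
$$(q,p)\in\{(3,2),(4,3),(5,2),(7,2),(7,3),(9,2)\}.$$
In these six cases the matrices $\mathrm{diag}(\lambda,1)$ show that the group of type A has $\chi_{12}\ne0$. Rescaling $M$ permutes the nonzero classes transitively, so $H$ is this permutation group.

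*The groups of Table 2.* If $p\nmid n$, then (3) is zero except when $p=2$ and $V=L_3(2),M_{11},L_3(3)$. In these cases the unique nonzero class comes from the quadratic character of $V_1$, and gives type B. If $p\mid n$, then $p$ is prime to the orders of all $\tau_j$, and Lemma 2 applies, unless $(V,p)=(L_4(2),3)$. In that case $V_{12}=2^4\rtimes S_3$ has no quotient $C_3$. ∎

**Remark 4.** If $p\nmid n$, the coordinate sum shows that $H\cong C_p\times V$. In type A with $p=2$, an $n$-cycle of $V$ is multiplication by an element $\lambda$ generating $\mathbb F_{q^2}^\times/\mathbb F_q^\times$. The norm $\lambda^{q+1}$ is then a nonsquare. So *every lift of an $n$-cycle has order $2n$*, and the extension is nonsplit.

## 5. The case $h\sim X^p$

Write $h=X^p+\alpha$, and put $b_1=g(\alpha)$ and $\tau=\tau_1$. Then $G\le M\rtimes V$ is a $K$-extension, with $K=\Gamma$. The nonzero vector $\sigma^n$ commutes with $\sigma$, so $I\subseteq K$. Assume that the kernel is not large, that is, $\dim K\le n-2$. In particular $n\ge3$.

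Exactly one cycle sum of the $\gamma_j$ is nonzero, namely the one belonging to $\alpha$. Let $a$ be a point of that cycle of $\tau$. By Lemma 1, after rescaling we may assume
$$\gamma_1=(e_a,\tau),\qquad\gamma_j=(0,\tau_j)\quad(j\ge2).$$
Thus, whenever the left sides are defined,
$$\chi_r(\tau)=r_a,\qquad\chi_r(\tau_j)=0\quad(j\ge2).\tag{4}$$
Lemma 1 also gives:

> $(*)$ If a submodule $K'$ contains a vector with the same $\tau$-cycle sums as $e_a$, then $G$ is conjugate into $K'\rtimes V$.

Finally $\tau\ne1$, since otherwise $e_a\in K$ and $K=M$.

### 5.1. The case $g=X^n$ or $T_n$

If $g=X^n$, then $\tau\neq1$ forces $\alpha=0$, so $f=X^{np}$.

If $g=T_n$, then $\gamma_1^2=e_a+e_{\tau a}\in K$. As $n$ is prime, the translates of this vector span a subspace of codimension at most 1, unless $\tau a=a$ and $p=2$. In that case $\alpha=\pm2$ and $f\sim T_{2n}$.

From now on assume $g\not\sim X^n,T_n$.

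### 5.2. The case $K=I$

If $[G]\ne0$, then $G$ has type A or B by Proposition 3.

If $[G]=0$, then $G=C_p\times V$, and $e_a$ has the cycle sums of a constant vector. So the cycle through $a$ is the only cycle of $\tau$ of length prime to $p$. Hence $g(X+\alpha)=b_1+X^eu(X)^p$ with $p\nmid e$, and $f=b_1+(X^eu(X^p))^p$. This is a Ritt move.

### 5.3. The case $K\supsetneq I$

Now $(V,p)$ is one of the exceptions in (Q3). Since $V$ contains an $n$-cycle, $K$ is a cyclic code. We show that $G$ has type C or D.

**(a) $V=M_{23}$, $p=2$.** The irreducible factors of $X^{23}-1$ have degrees $1,11,11$, so $K$ is the Golay code of dimension 12. The nonzero words of $K^\perp$ have stabilisers $A_8$, $M_{11}$ and $2^4\rtimes A_7$. These groups are perfect, so $[G]=0$ by Lemma 2.

**(b) $p=3$.** For $V=L_2(11)$, the factors of $X^{11}-1$ have degrees $1,5,5$, so $K$ is the ternary Golay code $[11,6,5]$. For $V=L_3(3)$, (Q4) shows that $K$ is the $[13,7,4]$ code spanned by the lines.

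By Lemma 2 and (4), it suffices to show $\chi_r(\tau)=0$ for every $\tau$-fixed $r\in K^\perp$. This is clear if the order of $\tau$ is prime to 3. Otherwise some $z\in V$ inverts $\tau$ and preserves the cycle through $a$:

* If $\tau$ has order 3, then it fixes $a$, since otherwise $\gamma_1^3\in K$ has weight 3. In $L_2(11)$, take $z\in V_a\cong A_5$. In $L_3(3)$, involutions have index 4, so $\tau$ has index 8 by (1). Then $a$ is its only fixed point, and any $z$ inverting $\tau$ will do. Such a $z$ exists by Jordan form.
* If $\tau$ has order 6, then $\tau=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\oplus(-1)$ in $\mathrm{PGL}_3(3)$, with cycle lengths $1,1,2,3,6$. Take $z=\mathrm{diag}(1,-1,1)$.

Now (2) and (4) give $r_a=(zr)_a=\chi_{zr}(\tau)=\chi_r(\tau^{-1})=-r_a$. So $[G]=0$.

**(c) $V=\mathrm{P\Gamma L}_3(4)$, $p=2$.** Involutions have index 7 or 8, and elements of order 4 have index 13 or 14. By (1), the branch cycles have types $2^71^7$ and $4^42^11^3$. Both lie outside $\mathrm{PGL}_3(4)$, and each fixes as many lines as points.

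By (Q4), $K$ contains the 10-dimensional code $K_2$, and $K^\perp$ contains the complement $r$ of each line. The only subgroup of index 2 in $V_r$ is $V_r\cap\mathrm{PGL}_3(4)$. Taking a line fixed by $\tau_2$, we see from (4) and (2) that all these $\chi_r$ vanish. By (4) again, every line fixed by $\tau$ passes through $a$.

Only five lines pass through a point, so $\tau$ has order 4. Its three fixed lines meet in the fixed point $a$. Only four other points lie in cycles of length less than 4. So one of these lines consists of $a$ and a 4-cycle. By $(*)$, $K=K_2$ and $[G]=0$.

**(d) $V=L_d(2)$, $K=K_2$.** This is the Hamming code, of dimension $4$, $11$ or $26$. Its dual consists of the linear forms on $E=\mathbb F_2^d$. The nonzero forms make up one orbit, with stabiliser $2^{d-1}\rtimes\mathrm{GL}_{d-1}(2)$. For $d\ge4$ this group is perfect, so $[G]=0$.

For $d=3$ the stabiliser is $S_4$, so Lemma 2 allows at most one nonzero class. We check that such a class is nonsplit, and hence of type D. Suppose $G$ has a complement to $K$, and let $(w,v)$ be an involution in it. Its sums over 2-cycles vanish. The fixed points of $v$ are $x,y,x+y$, where $x+y$ spans $(v-1)E$. The centraliser of $v$ interchanges $x$ and $y$, so $w_x=w_y$. For a $v$-fixed form $r$ we get
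$$\chi_r(v)=(w_x+w_{x+y})\,r(x+y)=0 .$$
Involutions generate $S_4$, so $\chi_r=0$ and $[G]=0$.

**(e) $V=L_d(2)$, $K=K_i$ with $3\le i<d$.** We first read off the Jordan types of the branch cycles from (1).

* For $d=5$, involutions have index 8 or 12, and elements of order 4 have index 16, 18 or 20. So the types are $(2,2,1)$ and $(3,2)$.
* For $d=4$, the types $(2,1,1),(2,2),(3,1),(4)$ have indices $4,6,8,10$. Elements of order 6 have index 12 or 10. Those of index 10, say of type $\theta$, are sums of two $2\times2$ blocks of orders 2 and 3. The possible tuples are
$$\{(2,2),(3,1)\},\quad\{(2,1,1),(4)\},\quad\{(2,1,1),\theta\},\quad\{(2,2),(2,1,1),(2,1,1)\}.$$

In particular, every branch cycle acts as an involution on some 2-dimensional subspace of $E$, and on some 2-dimensional quotient.

The complement of a proper subspace $W$ of codimension less than $i$ lies in $K^\perp$. Write $\chi_W$ for its character. The stabiliser of $W$ is a parabolic subgroup. So $\chi_W$ is a combination of the sign characters of $\mathrm{GL}_2(2)\cong S_3$ on those of $W$ and $E/W$ that have dimension 2. By (2), the coefficients depend only on $\dim W$.

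*All $\chi_W$ vanish.* For hyperplanes this is clear, and (4) then gives $a\in NE$, where $N=\tau-1$. For $d=5$ at most one sign is involved. Its coefficient is zero, by (4) applied to $\tau_2$ and a suitable $W$. For $d=4$, write $\chi_W=\lambda\,\mathrm{sgn}_W+\mu\,\mathrm{sgn}_{E/W}$. Some $\tau_j$ has type $(2,1,1)$ or $(3,1)$, and so acts as an involution on a 2-dimensional $W\supseteq(\tau_j-1)E$. Then $\lambda=\chi_W(\tau_j)=0$ by (4), using $a\in NE$ if $j=1$. Applying (4) to $\tau_2$ now gives $\mu=0$.

Therefore $a$ lies in every $\tau$-invariant subspace of codimension less than $i$. This excludes type $\theta$ for $\tau$. It also gives $a=N^2v$ for some $v\in E$, because $E/N^2E$ is a sum of Jordan blocks of size at most 2. If $d=5$, then $\tau$ must have type $(3,2)$. Its block of size 2 has codimension 3 and misses $a$. So $i=3$ for both values of $d$.

Suppose $Na\ne0$. Then $W=\langle v,a\rangle$ is invariant under $\tau^2=1+N^2$, has codimension 2 (as $\tau$ has type $(4)$), and contains $a$ but not $\tau a$. From $\gamma_1^2=(e_a+e_{\tau a},\tau^2)$ we get $\chi_W(\tau^2)=1$, a contradiction.

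So $Na=0$. The nonzero vectors of $\langle v,Nv,a\rangle$ then form the fixed point $a$, a 2-cycle and a 4-cycle. By $(*)$, $G$ is conjugate to $K_3\rtimes V$. Here $\dim K_3$ is $5$ for $d=4$ and $16$ for $d=5$.

## 6. The case $h=T_p$, $p$ odd

Identify the first block with $\mathbb F_p$ so that $\sigma^n$ is translation by 1. Transport this coordinate to the other blocks by $\sigma$. Then
$$G\le M\rtimes(\{\pm1\}\wr V).$$
Let $K=G\cap M$, and let $\bar G=G/K$, a group of signed permutation matrices preserving $K$. We have $\sigma^n=\mathbf 1\in K$, and $\bar\sigma$ is the permutation matrix of an $n$-cycle. Assume again that $\dim K\le n-2$, so $n\ge3$.

Call a cycle *negative* if the product of its signs is $-1$. Since $T_p$ branches at $\pm2$, **the $\bar\gamma_j$ have exactly two negative cycles in total**.

Suppose $\bar G$ contains a nonscalar diagonal matrix. By primitivity, its diagonal subgroup then acts on the $n$ axes by distinct characters, which forces $K=M$. So all diagonal matrices in $\bar G$ are scalar. In particular no $\tau_j$ is trivial. The group $\pm\bar G$ is therefore an $I$-extension for the prime 2. Let $c\in H^1(V,\mathbb F_2^n/\langle\mathbf 1\rangle)$ be its class.

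### 6.1. The case $c=0$

After changing the signs of some basis vectors, $\bar\gamma_j=\epsilon_j\tau_j$ with $\epsilon_j=\pm1$. The negative cycles are the odd cycles of those $\tau_j$ with $\epsilon_j=-1$. Each $\tau_j$ has an odd cycle, and the number of its odd cycles has the parity of $n$.

If $n$ is odd, two of the $\epsilon_j$ equal $-1$, and each contributes one odd cycle. After a linear change on the left,
$$g-2=(X-2)u^2,\qquad g+2=(X+2)v^2$$
for polynomials $u,v$. Then $uv$ divides $g'$, and comparing degrees gives $n^2(g^2-4)=(X^2-4)g'^2$. This is Chebyshev's equation, so $g=T_n$ and $f\sim T_{np}$.

If $n$ is even, exactly one $\epsilon_j$ equals $-1$. In the new basis $\bar\sigma$ is minus an $n$-cycle, so its fixed vector $\sigma^n\in K$ is not constant. Since $K$ is now $V$-invariant, (Q3) gives $\dim K\ge n-1$, a contradiction.

### 6.2. The case $c\ne0$

By (3), $V$ is neither cyclic nor dihedral, so Proposition 3 applies. Since $\bar\sigma$ has order $n$, Remark 4 excludes type A. Hence $\pm\bar G=\{\pm1\}\times V^*$, with $V=L_3(2)$, $M_{11}$ or $L_3(3)$.

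Suppose $p\ge5$. Put $P=V_1$ for the two linear groups, and $P=V_{12}$ for $M_{11}$. Then $P$ is a $\{2,3\}$-group, and it contains a Sylow 2-subgroup of every $V_{1j}$. (In $M_{11}$, the stabilisers of two and three points have orders 72 and 8.) Lift $P$ to $\pm\bar G$ so that it fixes $e_1$. For each $j\ne1$ we have $\chi_{1j}\ne0$, so some element of $P$ sends $e_j$ to $-e_j$. The average of $\mathbf 1$ over $P$ is therefore $e_1$. This gives $K=M$, a contradiction.

So $p=3$. The code $K$ is cyclic. It contains $I$ properly, since $\bar G$ would otherwise lie in $\pm V$, giving $c=0$.

**$V=L_3(2)$.** The polynomial $(X^7-1)/(X-1)$ is irreducible over $\mathbb F_3$. So $K=M$, a contradiction.

**$V=M_{11}$.** The involution among the $\tau_j$ has three fixed points. Its lift to $V^*$ has sign $+1$ at each of them, because all involutions of $M_{10}$ lie in $A_6$. The other lift has three negative cycles, which is too many. Also $\bar\sigma\in V^*$, since it has odd order. Hence $\bar G=V^*\cong M_{11}$.

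As in 5.3(b), $K$ is the ternary Golay code, so $K^\perp$ is an invariant hyperplane of $K$. Then $G/K^\perp$ is a central extension of $M_{11}$ by $C_3$. The Schur multiplier of $M_{11}$ is trivial, so $G$ has a quotient $C_3$. But all finite ramification indices of $f$ are powers of 2, so $G$ is generated by 2-elements. This is a contradiction.

**$V=L_3(3)$.** Here $\pm\bar G=\mathrm{GL}_3(3)$, and $M$ is the module of odd functions on $\mathbb F_3^3$. An element of order 13 fixes no nonzero linear form, whereas $\bar\sigma$ fixes $\mathbf 1\in K$. So $\dim K=10$ by (Q4).

Some $\tau_j$ is an involution. Its lifts $\mathrm{diag}(-1,1,1)$ and $\mathrm{diag}(1,-1,-1)$ have one and four negative cycles. So $\bar\gamma_j$ is the first of these, which has determinant $-1$, and $\bar G=\mathrm{GL}_3(3)$. Since $-1\in\bar G$, we have $H^1(\bar G,M/K)=0$. Thus $G$ is conjugate to $K\rtimes\mathrm{GL}_3(3)$, which is type E.

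## 7. End of the proof

For primes $n$ and $p$, the polynomials $X^{np}$ and $T_{np}$ fall under case 1 if $n=p$, and under case 2 otherwise. So Sections 3, 5 and 6 prove the three alternatives for the geometric group.

**The solvable case.** Suppose $U$ and $V$ are solvable. Besides monomials and Chebyshev polynomials, we met three possibilities.

* Section 3.2 gave $G=C_3\times S_4$, with a Ritt move.
* Section 5.2 with $V=S_4$ and $[G]=0$ gave $G=C_p\times S_4$, with a Ritt move. Here $4=e+p\deg u$ with $p\nmid e$ and $\deg u\ge1$, so $p=3$.
* Section 5.2 with $V=S_4$ and $[G]\ne0$ gave $\mathrm{GL}_2(3)$. There is no Ritt move, because the degrees 4 and 2 are not coprime.

**The arithmetic group in case 3.** The group $\mathrm{Mon}_k(f)$ normalises $G$ and preserves the blocks. Each $V$ in Table 1 is self-normalising in $S_n$, except $A_5$. In that case $\Gamma\mathrm L_2(4)$ normalises $G=\mathrm{GL}_2(4)$ and induces $S_5$. So it suffices to find the elements $y\in S_p^n$ that normalise $G$.

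As $p\le3$, such a $y$ acts affinely on each block. Its linear part is a diagonal sign matrix, whose commutators with the linear parts of $G$ are scalar. The level sets of its signs therefore form a block system for $V$, and so the linear part is $\pm1$.

Suppose the linear part is $1$. Then $y\in M$ is fixed by $G$ modulo $K$. If $K=I$, the level sets of $y$ form a block system, and $n>p$ gives $y\in I$. If $K\ne I$, then $p\nmid n$. Since the fixed space of $\sigma$ on $M$ lies in $K$, its fixed space on $M/K$ is zero. In both cases $y\in G$.

Suppose the linear part is $-1$, so that $p=3$. In type E we multiply by an element of $G$ and return to the previous case. In the other types $y$ sends $[G]$ to $-[G]$, so $[G]=0$. Then $G=K\rtimes V$ has type C, and $y\in K\rtimes(\{\pm1\}\times V)$. This completes the proof of the theorem. ∎
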